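\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\odeg}{odeg}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title[The finite basis theorem for the open degree]{An elementary proof of the finite basis theorem for the open degree of Rosenthal compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es and Todorcevic proved that the separable Rosenthal compacta of open degree at least $n$ have a finite basis, made of spaces of degree $n$. We give a short, self-contained proof, with the same explicit basis, that uses neither determinacy nor infinite-dimensional Ramsey theory.
\end{abstract}

\maketitle

\section{Introduction}

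Rosenthal compacta are the compact spaces that embed in the space $B_1(X)$ of real functions of the first Baire class on some Polish space $X$, with the pointwise topology. By the work of Todorcevic \cite{1BC}, see also \cite{ADK}, the separable non-metrizable ones have a basis of three elements. Avil\'es and Todorcevic \cite{AT} showed that this is the first case of a sequence of basis theorems, governed by the following invariant.

\begin{defn}
A family $\mathcal F$ of subsets of a compact space $K$ \emph{separates $k$-tuples} if any $k$ distinct points $x_1,\ldots,x_k$ belong respectively to sets $V_1,\ldots,V_k\in\mathcal F$ with empty intersection. The \emph{open degree} $\odeg(K)$ is the least $n$ such that some countable family of open sets separates $(n+1)$-tuples, or $\infty$ if there is no such $n$.
\end{defn}

\begin{thm}[Avil\'es and Todorcevic]\label{finitebasis}
Let $n\geq 2$. There are finitely many separable Rosenthal compacta, each of open degree $n$, such that any separable Rosenthal compactum $K$ with $\odeg(K)\geq n$ has a subspace homeomorphic to one of them.
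\end{thm}

Our purpose is to give a simpler proof of this result, including its explicit form, Theorem~\ref{mainthm} below. As in \cite{AT}, we find in $K$ a family of points indexed by the $n$-adic tree, and we pass to a subtree on which its closure is canonical. In \cite{AT} the first step uses Borel determinacy. The second applies an infinite-dimensional partition theorem, derived from Milliken's \cite{Milliken}, to combs, double combs and split double combs. The closures are then identified through Pol's bisequentiality theorem, a strengthening of the theorem of Bourgain, Fremlin and Talagrand. Finally, the degrees and the list come from the theory of analytic strong gaps \cite{stronggaps}. The proof below uses none of these results, nor even the sequential compactness of Rosenthal compacta. It quotes only the textbook facts listed in Section~\ref{sectionRos}.

The main point is Lemma~\ref{findconvergent}: every tree-indexed family in a Rosenthal compactum converges in all directions on some subtree. Statements of this kind go back to Stern \cite{Stern} for chains, and to Argyros, Dodos and Kanellopoulos \cite{ADK} for antichains of the dyadic tree. There, as in \cite{AT}, they are deduced from infinite-dimensional Ramsey theory. We show directly that a failure of convergence on all subtrees produces an independent sequence. The only partition result needed concerns pairs formed by a branch and a node, and has a short proof. As far as we know this argument is new, although independent sequences come from Rosenthal \cite{Rosenthal} and the method is a kind of combinatorial forcing, as in \cite{GP}.

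The other steps adapt known ideas. The game of \cite{AT} is replaced by the kernel argument of \cite[Theorem~7]{multiplegaps}, which is familiar from open graph dichotomies, cf.\ \cite{CMS}. The lower bound for the degree follows the category argument of \cite[Theorem~6]{multiplegaps}. Equalities between limits are handled by Mycielski's method, much as Galvin's theorem is used in \cite{ADK}. The spaces themselves are those of \cite{AT}, and the finite combinatorics of Section~\ref{sectionlist} is adapted from \cite{stronggaps}.

Sections~\ref{sectionRos} and~\ref{sectiontree} contain the preliminaries on first class functions and on trees. In Section~\ref{sectionKc} we attach a compact space $K(c)$ to each finite pattern $c$. Section~\ref{sectionlist} selects the patterns that form the basis, and Section~\ref{sectionopen} computes the degree of $K(c)$. The proof of Theorem~\ref{finitebasis} is completed in Section~\ref{sectionmain}.

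\section{Rosenthal compact spaces}\label{sectionRos}

Compact spaces are Hausdorff, and a function of the first Baire class is a pointwise limit of a sequence of continuous functions. We use the following facts about Polish spaces, all of which are in \cite{Kechris}.
\begin{itemize}
\item A first class function on a nonempty Polish space has a point of continuity.
\item Any countably many real Borel functions are continuous for some finer Polish topology.
\item Coanalytic sets have the Baire property, and a nonmeager set with this property is comeager in some nonempty open set.
\item (Kuratowski--Ulam) A subset of a product of two Polish spaces is meager if it has the Baire property and all its horizontal sections are meager.
\end{itemize}
First class functions remain so when the topology is refined. Thus, given countably many points of a Rosenthal compactum $K$, we can assume that $K\subset B_1(X)$ and that those points are continuous functions.

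\begin{lem}\label{noindependent}
Let $(f_k)$ be a sequence in a compact set $K\subset B_1(X)$, and let $p<q$. There is no continuous $\xi:2^\omega\To X$ such that, for all $b\in 2^\omega$ and all $k$, we have $f_k(\xi(b))<p$ if $b_k=0$ and $f_k(\xi(b))>q$ if $b_k=1$.
\end{lem}

\begin{proof}
Let $f\in K$ be a cluster point of $(f_k)$. The first class function $f\circ\xi$ would be at most $p$ at the sequences that are eventually $0$, and at least $q$ at those that are eventually $1$. So it would have no point of continuity.
\end{proof}

\section{The $m$-adic tree}\label{sectiontree}

Let $m=\{0,\ldots,m-1\}$ with $m\geq2$, and let $T=m^{<\omega}$. Elements of $T$ are \emph{nodes}, and elements of $m^\omega$ are \emph{branches}. Concatenation is written by juxtaposition, $u\leq v$ means that $u$ is an initial segment of $v$, and $u\wedge v$ is the longest common initial segment. For a node $u$ put $T_u=\{t\in T:u\leq t\}$ and $[u]=\{z\in m^\omega:u\leq z\}$. For nodes or branches $u\not\leq v$, the \emph{incidence} is
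$$\inc(u,v)=\begin{cases}(i,i)&\text{if } vi\leq u,\\ (i,j)&\text{if } (u\wedge v)i\leq u \text{ and } (u\wedge v)j\leq v.\end{cases}$$

An \emph{embedding} is a map $\sigma:T\To T$ with $\sigma(t)i\leq\sigma(ti)$ for all $t\in T$ and $i\in m$. It extends to a continuous injection on branches, and it preserves meets and incidences. Its range $S$ is called a \emph{subtree}. The \emph{root} of $S$ is $\sigma(\emptyset)$, its \emph{branches} are the $\sigma(z)$, and its \emph{cones of level $k$} are the subtrees $S_u=\sigma(T_u)$ with $|u|=k$. The subtrees contained in $S$ are exactly the images under $\sigma$ of subtrees, so we may identify $S$ with $T$. In particular, to \emph{pass to the subtree} $S$ is to replace a family $(d_t)_{t\in T}$ by $(d_{\sigma(t)})_{t\in T}$.

A collection of subtrees is \emph{dense in $S$} if every subtree of $S$ contains one of its members.

\begin{lem}\label{fusion}
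If $\mathcal D_0,\mathcal D_1,\ldots$ are dense in $S$, then there is a subtree $R\subset S$ such that each cone $R_u$ is contained in a member of $\mathcal D_{|u|}$ that has the same root as $R_u$.
\end{lem}

\begin{proof}
Choose $P^\emptyset\subset S$ in $\mathcal D_0$. Given $P^u$, let $\sigma(u)$ be its root, and for each $i\in m$ choose $P^{ui}\in\mathcal D_{|u|+1}$ inside the cone $(P^u)_{(i)}$. Take $R=\sigma(T)$.
\end{proof}

It follows that \emph{if a subtree is covered by finitely many sets, then one of them contains a subtree}. It suffices to consider two sets. If the second contains no subtree, then the subtrees with root in the first are dense, and Lemma~\ref{fusion} applies. We need the following version for pairs.

\begin{lem}\label{pairs}
Let $a\in m\times m$. Let $\chi(z,t)$ be a function with finitely many values, defined for branches $z$ and nodes $t$ of a subtree $S$, and locally constant in $z$ for each $t$. Then there is a subtree $R\subset S$ such that $\chi$ is constant on the pairs $(z,t)$ from $R$ with $\inc(z,t)=a$.
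\end{lem}

\begin{proof}
By induction we can assume that the values are $0$ and $1$. Call a subtree of $S$ \emph{good} if $\chi(z,t)=1$ for all its pairs of incidence $a$ such that $z\wedge t$ is its root. If the good subtrees are dense in $S$, Lemma~\ref{fusion} gives $R$, with value $1$. Otherwise we can assume that $S=T$ and that no subtree is good. Write $a=(i,j)$. Note that a node $s$ together with one subtree of each $T_{sk}$, $k\in m$, forms a subtree with root $s$.

Suppose that $i=j$. If $\chi(z,t)=1$ and $ti\leq z$, then $\chi(\cdot,t)=1$ on $[u]$ for some $u\geq ti$. Using the root $t$ and the subtree $T_u\subset T_{ti}$, we would get a good subtree. So $R=T$ works, with value $0$.

Suppose that $i\neq j$. For nodes $u,v$ with $\inc(u,v)=a$, let
$$E(u,v)=\{t\in T_v:\chi(\cdot,t)=1\text{ on }[u]\}.$$
This set contains no subtree, because such a subtree, with $T_u$ and the root $u\wedge v$, could be completed to a good one. So finitely many sets $E(u,v)$ never cover $T_v$.

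We define an embedding $\sigma$ one node at a time, in order of length. Each untreated $s$ whose predecessors have all been treated carries a \emph{marker} in $T$. The markers are pairwise incomparable, and $\sigma(s)$ will extend the marker of $s$. At the start, $\emptyset$ has marker $\emptyset$. To treat $s$, with marker $v$, let $u_1,\ldots,u_r$ be the other markers such that $\inc(u_l,v)=a$. Choose $t=\sigma(s)$ in $T_v\setminus\bigcup_l E(u_l,v)$. Lengthen each marker $u_l$ so that $\chi(\cdot,t)=0$ on $[u_l]$, and give each $sk$ the marker $tk$.

Every branch $z$ of $R=\sigma(T)$ passes through one of the markers present after this step. If $\inc(z,t)=a$, that marker is one of the lengthened $u_l$, and so $\chi(z,t)=0$.
\end{proof}

The last lemma of this section is Mycielski's theorem for subtrees.

\begin{lem}\label{mycielski}
Given comeager sets $H\subset m^\omega$ and $H'\subset m^\omega\times m^\omega$, there is a subtree whose branches lie in $H$ and whose pairs of distinct branches lie in $H'$.
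\end{lem}

\begin{proof}
Take decreasing dense open sets $O_k$ with $\bigcap_k O_k\subset H'\cap(H\times H)$. Put $\sigma(\emptyset)=\emptyset$. Once $\sigma$ is defined on level $k$, start from the nodes $\sigma(t)i$ with $|t|=k$, and lengthen them, one ordered pair at a time, to nodes $\sigma(ti)$ such that $[\sigma(u)]\times[\sigma(v)]\subset O_k$ for all distinct $u,v$ of length $k+1$. Then $\sigma(T)$ is as required.
\end{proof}

\section{The spaces $K(c)$}\label{sectionKc}

For $z\in m^\omega$ and $a=(i,j)\in m\times m$, consider the decreasing sets
$$N_k(z,a)=\{t\in T: z|_k\leq t\text{ and }\inc(z,t)=a\},\qquad k<\omega.$$
We call $(z,a)$ a \emph{direction} if they are all nonempty, that is, if $i$ occurs infinitely often in $z$. Let $G$ be the dense $G_\delta$ set of branches in which every digit occurs infinitely often. For $z\in G$, every $(z,a)$ is a direction.

A family $(d_t)_{t\in T}$ in a compact space is \emph{convergent} if for every direction $(z,a)$ there is a point $d(z,a)$ each of whose neighborhoods contains $\{d_t:t\in N_k(z,a)\}$ for some $k$. The points $d(z,a)$ are the \emph{limits} of the family. An embedding $\sigma$ maps $N_k(z,a)$ into $N_k(\sigma(z),a)$. So convergence is preserved on passing to a subtree, and the new limits are the points $d(\sigma(z),a)$.

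\begin{lem}\label{closure}
Let $(d_t)$ be convergent and $A\subset T$. Each point of $\overline{\{d_t:t\in A\}}$ is either some $d_t$ with $t\in A$, or a limit $d(z,a)$ such that every $N_k(z,a)$ meets $A$.
\end{lem}

\begin{proof}
The point is the limit of $(d_t)$ along an ultrafilter on $T$ that contains $A$. Suppose that this ultrafilter is not principal. Then it contains exactly one cone $T_u$ of each level, and these cones determine a branch $z$. It also contains $\{t:\inc(z,t)=a\}$ for one $a$. Hence it contains every $N_k(z,a)$.
\end{proof}

\begin{defn}\label{defpattern}
A \emph{pattern} is a function $c$ on $m\times m$, whose values are called \emph{colors}, subject to one rule: if the special symbol $\infty$ is among its colors, then $c(i,j)=\infty$ for all $i\neq j$. A convergent family $(d_t)$ \emph{has pattern $c$} if
\begin{enumerate}
\item the points $d_t$ are pairwise distinct and none of them is a limit;
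\item for any two directions, $d(z,a)=d(y,b)$ if and only if $c(a)=c(b)$ and either $z=y$ or this common color is $\infty$.
\end{enumerate}
\end{defn}

Given a pattern $c$, let $Q$ be the finite discrete set of its colors other than $\infty$. Let $X_c$ be the topological sum of the discrete space $T$ and of $m^\omega\times Q$. Define $\mathbf f_t:X_c\To\{0,1\}$ by
\begin{align*}
\mathbf f_t(y,q)=1&\iff c(\inc(y,t))=q,\\
\mathbf f_t(s)=1&\iff\begin{cases}s\leq t&\text{if $\infty$ is not a color of $c$,}\\ s=t&\text{if $\infty$ is a color of $c$.}\end{cases}
\end{align*}
Let $K(c)$ be the pointwise closure of $\{\mathbf f_t:t\in T\}$. In the notation of \cite{AT}, this is $K_1(\mathfrak P)$ in the first case, where $\mathfrak P$ is the partition of $m\times m$ into color classes. In the second case it is $K_\infty(\mathfrak Q)$, where $\mathfrak Q$ consists of the sets $\{i:c(i,i)=q\}$ for $q\in Q$.

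\begin{prop}\label{model}
The family $(\mathbf f_t)$ has pattern $c$, and $K(c)$ is a separable Rosenthal compactum. The closure of any family with pattern $c$ is homeomorphic to $K(c)$.
\end{prop}

\begin{proof}
Fix a direction $(z,a)$. For $t\in N_k(z,a)$ we have $\inc(z,t)=a$, and for each fixed $y\neq z$ we have $\inc(y,t)=\inc(y,z)$ once $k$ is large. If $\infty$ is not a color, it follows that the limit $\mathbf f(z,a)$ exists and is the characteristic function of
$$\{s:s\leq z\}\cup\{(z,c(a))\}\cup\{(y,c(\inc(y,z))):y\neq z\}.$$
If $\infty$ is a color, the limit is the characteristic function of $\{(z,c(a))\}$ when $c(a)\neq\infty$, and is $0$ when $c(a)=\infty$. Conditions (1) and (2) can be read off from these formulas. The functions $\mathbf f_t$ are continuous, and by Lemma~\ref{closure} every point of $K(c)$ is the limit of a sequence of them. Thus $K(c)\subset B_1(X_c)$.

Let $(d_t)$ also have pattern $c$. The family of pairs $(d_t,\mathbf f_t)$ is convergent, so its closure consists of these pairs and of the pairs $(d(z,a),\mathbf f(z,a))$. By (1) and (2), both coordinate projections are one-to-one on this compact set. So they are homeomorphisms onto $\overline{\{d_t:t\in T\}}$ and $K(c)$ respectively.
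\end{proof}

\section{The spaces of the basis}\label{sectionlist}

In this section any finite alphabet $M$ with at least two letters may play the role of $m$. Renaming the letters, or the colors other than $\infty$, does not change the homeomorphism type of $K(c)$.

Fix $n\geq2$. We first define a pattern $c_n$, equal to $\infty$ off the diagonal. If $n>2$, its alphabet is $n-1$ and $c_n(i,i)=i$. If $n=2$, its alphabet is $2$ and $c_2(0,0)=c_2(1,1)=0$. The space $K(c_n)$ is the space $K_\infty(\mathfrak Q_n)$ of \cite{AT}.

The other patterns are indexed by the \emph{strong-dense-types} on $n$ of \cite{AT,stronggaps}. Such a type $\alpha$ consists of
\begin{itemize}
\item a partition of $n$ into possibly empty sets $A,B,C,D,E$,
\item a map $\psi$ from the ordered pairs of distinct elements of $A$ onto $B$,
\item a partition $\mathcal P$ of $C$ into sets with one or two elements,
\item a map $\gamma:D\To B\cup E$ that takes each value in $E$ at least twice.
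\end{itemize}
If $A=\emptyset$, it is required that $C=n$ and that all members of $\mathcal P$ have two elements. Put $A^*=A$ if $A\neq\emptyset$, and $A^*=\{0\}$ otherwise.

List the pairs $(\min P,\max P)$ for $P\in\mathcal P$ and $(k,\gamma(k))$ for $k\in D$ in increasing order of first coordinate, as $\pi_l=(p_l,q_l)$, $1\leq l\leq r$. The pattern $f^\alpha$ has as its letters $\pi_1,\ldots,\pi_r$, followed by the elements of $A^*$, and is given by
\begin{align*}
&f^\alpha(\pi_l,\pi_l)=f^\alpha(\pi_l,\lambda)=p_l,\quad f^\alpha(\lambda,\pi_l)=q_l&&\text{for every letter $\lambda$ after $\pi_l$,}\\
&f^\alpha(k,k)=k,\quad f^\alpha(k,k')=\psi(k,k')&&\text{for $k\in A^*$ and $k'\in A^*\setminus\{k\}$.}
\end{align*}
The space $K(f^\alpha)$ is the space $K_1(\mathfrak P_{f^\alpha})$ of \cite{AT}. Both $c_n$ and $f^\alpha$ have exactly $n$ colors.

To embed one space in another we use the reduction maps of \cite{stronggaps}.

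\begin{lem}\label{substitution}
Let $c$ be a pattern on $m\times m$. Let $e_\lambda\in T$, $\lambda\in M$, be pairwise incomparable, and let $x\in T$ satisfy $e_\lambda\not\leq x$ for all $\lambda$. Put $\varepsilon(\lambda,\lambda)=\inc(e_\lambda,x)$, and $\varepsilon(\lambda,\mu)=\inc(e_\lambda,e_\mu)$ for $\lambda\neq\mu$. Then $K(c\circ\varepsilon)$ embeds in $K(c)$.
\end{lem}

\begin{proof}
Define $\phi(\lambda_1\cdots\lambda_k)=e_{\lambda_1}\cdots e_{\lambda_k}x$ on nodes and $\phi(\lambda_1\lambda_2\cdots)=e_{\lambda_1}e_{\lambda_2}\cdots$ on branches. This map is one-to-one, and it sends $N_k(z,a)$ into $N_k(\phi(z),\varepsilon(a))$. Hence the family $(\mathbf f_{\phi(t)})$ is convergent, with limits $\mathbf f(\phi(z),\varepsilon(a))$, and has pattern $c\circ\varepsilon$. Apply Proposition~\ref{model}.
\end{proof}

\begin{lem}\label{reduction}
If a pattern $c$ has at least $n$ colors, then $K(c)$ contains a copy of $K(c_n)$, or of $K(f^\alpha)$ for some strong-dense-type $\alpha$ on $n$.
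\end{lem}

\begin{proof}
Suppose that $\infty$ is a color. Choose digits $i_0,\ldots,i_{n-2}$ such that the colors $c(i_k,i_k)$ are distinct and are not $\infty$. Apply Lemma~\ref{substitution} with $x=\emptyset$, taking $e_k=(i_k)$ if $n>2$, and $e_0=(i_0,0)$, $e_1=(i_0,1)$ if $n=2$. This gives $K(c_n)$.

Suppose now that $\infty$ is not a color. Call the sets $\{c(i,j),c(j,i)\}$ with $i\neq j$ \emph{edges}, and let $O$ be their union. We shall choose sets of colors $A$ and $B$ and a family $\mathcal H$ of edges. A color of an edge of $\mathcal H$ is \emph{private} if it lies neither in $B$ nor in another edge of $\mathcal H$.

\emph{Case 1: $|O|<n$.} Let $A$ consist of $n-|O|$ colors outside $O$, and write each $k\in A$ as $c(i_k,i_k)$. Put $\psi(k,k')=c(i_k,i_{k'})$ for $k\neq k'$, and let $B\subset O$ be the range of $\psi$. Let $\mathcal H$ be a minimal family of edges that covers $O\setminus B$.

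\emph{Case 2: $|O|\geq n$.} Let $B$ and $\psi$ be empty, and let $\mathcal H$ be a minimal family of edges that covers at least $n$ colors. If deleting some edge leaves exactly $n-1$ colors covered, delete it from $\mathcal H$, and let $A$ consist of one of the colors lost. Otherwise, deleting any edge leaves at most $n-2$ colors covered. Then $\mathcal H$ consists of disjoint two-element edges that cover exactly $n$ colors, and we put $A=\emptyset$.

In both cases $A$ is disjoint from $B\cup\bigcup\mathcal H$, and together they contain exactly $n$ colors, which we rename $0,\ldots,n-1$. By minimality, every edge of $\mathcal H$ has a private color. Let $\mathcal P$ consist of the edges of $\mathcal H$ all of whose colors are private, and let $C=\bigcup\mathcal P$. Each remaining edge is $\{k,\gamma(k)\}$, where $k$ is private and $\gamma(k)$ is not. Let $D$ be the set of these $k$, and let $E=\gamma(D)\setminus B$. A color in $E$ lies in at least two edges of $\mathcal H\setminus\mathcal P$, so we have defined a strong-dense-type $\alpha$.

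For each of its pairs $\pi_l=(p_l,q_l)$, choose digits $u_l\neq v_l$ with $c(u_l,v_l)=p_l$ and $c(v_l,u_l)=q_l$. Put $e_{\pi_l}=v_1\cdots v_{l-1}u_l$ and $v=v_1\cdots v_r$. In Case 1, put $e_k=vi_k$ for $k\in A$, and $x=v$. In Case 2, the only element $k$ of $A^*$ is $c(i,j)$ for some $i\neq j$, and we put $e_k=vi$ and $x=vj$. The node $e_{\pi_l}$ has incidence $(u_l,v_l)$ with $x$ and with $e_\lambda$ for every later letter $\lambda$. Together with the choice of the $e_k$, this gives $c\circ\varepsilon=f^\alpha$ in Lemma~\ref{substitution}.
\end{proof}

\section{The open degree}\label{sectionopen}

\begin{prop}\label{degree}
If $c$ has exactly $n\geq2$ colors, then $\odeg(K(c))=n$.
\end{prop}

\begin{proof}
Write $K=K(c)$, and put $V_u=K\setminus\overline{\{\mathbf f_t:t\notin T_u\}}$ for $u\in T$. These open sets are disjoint for incomparable nodes. By Lemma~\ref{closure} and Definition~\ref{defpattern}, each $\mathbf f_t$ is isolated, and $\mathbf f(z,a)\in V_u$ whenever $u\leq z$ and $c(a)\neq\infty$. The sets $K$, $V_u$, $\{\mathbf f_t\}$ and $K\setminus\{\mathbf f_t\}$ therefore separate $(n+1)$-tuples. This is clear if one of the points is some $\mathbf f_t$. If not, two of the points are limits with the same color. As they are distinct, this color is not $\infty$ and their branches differ, so they lie in two disjoint sets $V_u$. Thus $\odeg(K)\leq n$.

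Suppose that $\odeg(K)<n$. After adding $K$ to a witnessing family, we have a countable family $\mathcal F$ of open sets that separates $n$-tuples. For each $z\in G$ there are exactly $n$ distinct points $\mathbf f(z,a)$. So there are $k<\omega$ and sets $W_a\in\mathcal F$, $a\in m\times m$, such that
$$\bigcap_a W_a=\emptyset\qquad\text{and}\qquad \mathbf f_t\in W_a\ \text{ for all $a$ and all } t\in N_k(z,a).$$
By the Baire category theorem, the same $k$ and $(W_a)$ serve for a set $Z$ of branches that is dense in some $[s]$ with $|s|\geq k$. Let $t$ be $s$ followed by the digits $0,1,\ldots,m-1$. For each $a$, the set $\{z\in[s]:\inc(z,t)=a\}$ is open and nonempty, so it meets $Z$. Hence $\mathbf f_t\in W_a$ for every $a$, a contradiction.
\end{proof}

\section{The main result}\label{sectionmain}

\begin{lem}\label{findseparated}
Let $K$ be a separable Rosenthal compactum with $\odeg(K)\geq n\geq2$. There is a one-to-one family $(d_t)_{t\in n^{<\omega}}$ in $K$ such that
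\begin{itemize}
\item[$(\star)$] for every $z\in n^\omega$, the sets $\{d_t:ti\leq z\}$, $i<n$, have pairwise disjoint closures.
\end{itemize}
\end{lem}

\begin{proof}
Assume that $K\subset B_1(X)$ has a dense set of continuous functions. Let $r=\binom n2$, and let $Y$ be the set of tuples $y=(x_1,\ldots,x_r,O_0,\ldots,O_{n-1})$, where $x_l\in X$ and the $O_i$ are rational open boxes in $\mathbb R^r$ with pairwise disjoint closures. It is a Polish space, as the product of $X^r$ and a countable discrete set. Put
$$W_i(y)=\{f\in K:(f(x_1),\ldots,f(x_r))\in O_i\}.$$
For each $y$, these $n$ open sets have pairwise disjoint closures. Any distinct $f_0,\ldots,f_{n-1}\in K$ satisfy $f_i\in W_i(y)$, $i<n$, for some $y$. If $d\in K$ is continuous, then $\{y:d\in W_i(y)\}$ is open.

For $A\subset Y$ let $W_i(A)=\bigcup_{y\in A}W_i(y)$, and call $A$ \emph{small} if $\bigcap_{i<n}W_i(A)=\emptyset$. If countably many small sets $A_k$ covered $Y$, the open sets $W_i(A_k)$ would separate $n$-tuples, contrary to $\odeg(K)\geq n$. Remove from $Y$ all members of a countable base that are covered by countably many small sets. The remaining closed set $F$ is nonempty, and no nonempty relatively open subset of $F$ is small.

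Fix a complete metric on $F$. We choose nonempty relatively open sets $U_t\subset F$, starting with $U_\emptyset=F$. Given $U_t$, pick a continuous $d_t$ in the nonempty open set $\bigcap_i W_i(U_t)$. For each $i$, the set $\{y\in U_t:d_t\in W_i(y)\}$ is nonempty and relatively open. Choose $U_{ti}$ of diameter less than $2^{-|t|}$ with closure inside it. For every branch $z$ there is a point $y\in\bigcap_k U_{z|_k}$, and $d_t\in W_i(y)$ whenever $ti\leq z$. This gives $(\star)$.

Property $(\star)$ passes to subtrees. It also implies that $d_s\neq d_t$ when $si\leq t$, as we see by taking a branch through $tj$ with $j\neq i$. So the family takes infinitely many values on every cone, and we can choose, node by node, a subtree on which it is one-to-one.
\end{proof}

\begin{lem}\label{findconvergent}
Every family $(d_t)_{t\in T}$ in a Rosenthal compactum $K$ is convergent on some subtree.
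\end{lem}

\begin{proof}
Assume that $K\subset B_1(X)$ and that the $d_t$ are continuous. Fix $a\in m\times m$ and rationals $p<q$, and consider the open sets
$$H^0_t=\{x:d_t(x)<p\},\qquad H^1_t=\{x:d_t(x)>q\}.$$
For a subtree $S$, let $\Osc(S)$ be the set of $x\in X$ for which there is a branch $z$ of $S$ such that
$$\text{for all $k<\omega$ and $\epsilon\in\{0,1\}$, there is $t\in S\cap N_k(z,a)$ with $x\in H^\epsilon_t$.}$$
Clearly $\Osc(R)\subset\Osc(S)$ if $R\subset S$. If $z$ witnesses $x\in\Osc(S)$, then it also witnesses $x\in\Osc(S_u)$ for every cone $S_u$ of which it is a branch. Hence
\begin{equation}\label{local}
\Osc(S)=\bigcup_{|u|=k}\Osc(S_u)\quad\text{for every }k.
\end{equation}
Say that $S$ \emph{avoids} a set $U\subset X$ if $\Osc(S)\cap U=\emptyset$, and that $S$ \emph{forces} $U$ if no subtree of $S$ avoids $U$. Both properties pass to subtrees, and a set that is forced is nonempty.

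\medskip
\emph{Claim 1. If $S$ forces $\bigcup_{k<\omega}U_k$, then some subtree of $S$ forces some $U_k$.}

Otherwise, for each $k$ the subtrees that avoid $U_k$ are dense in $S$. Lemma~\ref{fusion} gives $R\subset S$ whose cones of level $k$ avoid $U_k$, for every $k$. By \eqref{local}, $R$ avoids the union, a contradiction.

\medskip
\emph{Claim 2. If $S$ forces each of $U_1,\ldots,U_r$, then there are a node $t$ and a subtree of $S$ that forces all the $2r$ sets $U_l\cap H^\epsilon_t$.}

Suppose not, and enumerate $S=\{s_k:k<\omega\}$. For each $k$, the subtrees that avoid at least one of the sets $U_l\cap H^\epsilon_{s_k}$ are dense in $S$. Lemma~\ref{fusion} gives $S'\subset S$ such that to each cone of $S'$, of level $k$ say, we can assign a pair $(l,\epsilon)$ for which it avoids $U_l\cap H^\epsilon_{s_k}$. For a branch $z$ of $S'$, let $\chi(z,s_k)$ be the pair assigned to the cone of level $k$ that has $z$ as a branch. This function is locally constant in $z$. By Lemma~\ref{pairs}, it has a constant value $(l,\epsilon)$ on the pairs of incidence $a$ from some subtree $R\subset S'$.

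Since $S$ forces $U_l$, there is $x\in\Osc(R)\cap U_l$, witnessed by a branch $z$ of $R$. In particular, there is $t\in R$ with $\inc(z,t)=a$ and $x\in H^\epsilon_t$. As $\chi(z,t)=(l,\epsilon)$, some cone $S'_u$ that has $z$ as a branch avoids $U_l\cap H_t^\epsilon$. But $x$ belongs to this set, and $z$ witnesses $x\in\Osc(S'_u)$. This contradiction proves the claim.

\medskip
\emph{Claim 3. No subtree forces $X$.}

Suppose that $S^0$ forces $U_\emptyset=X$, and fix a complete metric on $X$. Assume that we have a subtree $S^k$ that forces open sets $U_v$, for all $v\in\{0,1\}^k$. By Claim 2 there are a node $t_k$ and a subtree of $S^k$ that forces all the sets $U_v\cap H^\epsilon_{t_k}$. Each of these is a countable union of open sets of diameter less than $2^{-k}$ whose closures it contains. Applying Claim 1 finitely many times, we get a subtree $S^{k+1}$ that forces open sets $U_{v\epsilon}$ of diameter less than $2^{-k}$ with
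$$\overline{U_{v\epsilon}}\subset U_v\cap H^\epsilon_{t_k}.$$
All these sets are nonempty, so $\{\xi(b)\}=\bigcap_k U_{b|_k}$ defines a continuous map $\xi:2^\omega\To X$. This map and the sequence $(d_{t_k})$ contradict Lemma~\ref{noindependent}.

\medskip
By Claim 3, for each of the countably many triples $(a,p,q)$, the subtrees $S$ with $\Osc(S)=\emptyset$ are dense in $T$. Lemma~\ref{fusion} and \eqref{local} give one subtree $S$ with $\Osc(S)=\emptyset$ for all triples. Pass to $S$. For every $x\in X$ and every direction $(z,a)$, the bounded function $t\mapsto d_t(x)$ now has equal upper and lower limits along the sets $N_k(z,a)$. So the pointwise limit $d(z,a)$ exists, and it belongs to $K$.
\end{proof}

\begin{lem}\label{findpattern}
Every one-to-one convergent family $(d_t)_{t\in T}$ in a Rosenthal compactum $K$ has a pattern on some subtree.
\end{lem}

\begin{proof}
Again assume that $K\subset B_1(X)$ and that the $d_t$ are continuous. The function
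$$(z,x)\mapsto d(z,a)(x)=\inf_k\,\sup\{d_t(x):t\in N_k(z,a)\}$$
is Borel on $G\times X$. So the sets
\begin{gather*}
E_{ab}=\{(z,y)\in G\times G:d(z,a)=d(y,b)\},\\
\Delta_{ab}=\{z\in G:d(z,a)=d(z,b)\},\qquad F_a(f)=\{z\in G:d(z,a)=f\}
\end{gather*}
are coanalytic, for $a,b\in m\times m$ and $f\in K$. After passing to a cone finitely many times, we can assume that each $\Delta_{ab}$ is meager or comeager, and that for each $a$ either all the sets $F_a(f)$ are meager or one of them is comeager. In the latter case call $a$ \emph{constant}. Write $a\sim b$ if $\Delta_{ab}$ is comeager. This is an equivalence relation.

Suppose that $a$ is constant, with $F_a(w)$ comeager. Then $w\in\overline{\{d_t:t\in T_u\}}$ for every node $u$. If $b$ is off the diagonal and $z\in G$, then every $N_k(z,b)$ contains a cone $T_u$, and therefore $d(z,b)=w$. In particular $w$ does not depend on $a$. So the constant pairs, if there are any, form a single class of $\sim$, which contains all the pairs off the diagonal. We obtain a pattern $c$ by giving this class the color $\infty$, and giving each other class a color of its own.

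Comeager many $z\in G$ satisfy the following, for all $a$ and $b$:
\begin{itemize}
\item $d(z,a)=d(z,b)$ if and only if $c(a)=c(b)$;
\item $d(z,a)=w$ if $c(a)=\infty$, and $d(z,a)\notin\{d_t:t\in T\}$ if $c(a)\neq\infty$.
\end{itemize}
Moreover, $E_{ab}$ is meager unless $c(a)=c(b)=\infty$, by the Kuratowski--Ulam theorem. Lemma~\ref{mycielski} gives a subtree whose branches lie in $G$ and satisfy both conditions, and whose pairs of distinct branches lie in none of these meager sets $E_{ab}$. At most one node $t$ has $d_t=w$, and we omit it by passing to a cone of this subtree. The resulting family has pattern $c$.
\end{proof}

\begin{thm}\label{mainthm}
Let $n\geq2$. Every separable Rosenthal compactum $K$ with $\odeg(K)\geq n$ has a subspace homeomorphic to $K(c_n)$, or to $K(f^\alpha)$ for some strong-dense-type $\alpha$ on $n$.
\end{thm}

\begin{proof}
Take the family $(d_t)_{t\in n^{<\omega}}$ of Lemma~\ref{findseparated}. By Lemmas~\ref{findconvergent} and~\ref{findpattern}, we can pass to a subtree on which it has a pattern $c$. Then $K(c)$ embeds in $K$, by Proposition~\ref{model}. Property $(\star)$ still holds, so for $z\in G$ the $n$ limits $d(z,(i,i))$ are distinct. Hence $c$ has at least $n$ colors, and Lemma~\ref{reduction} applies.
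\end{proof}

There are finitely many strong-dense-types on $n$. By Propositions~\ref{model} and~\ref{degree}, the spaces $K(c_n)$ and $K(f^\alpha)$ are separable Rosenthal compacta of open degree exactly $n$. This proves Theorem~\ref{finitebasis}.

\end{document}
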